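# Counting microstates from canonical covariances in interacting systems with many constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Squartini and Garlaschelli proposed that the entropy gap between the canonical and microcanonical ensembles is half the log-determinant of the canonical covariance matrix of the constraints. Rigorous results with many constraints have so far concerned independent degrees of freedom or particle numbers in lattice cubes. Here we prove a determinant formula for interacting systems subject to any number $K$ of nonlinear, overlapping constraints built from local terms, assuming uniform decay of correlations. When the constraints are enforced with a finite resolution, the error has optimal order and its constant depends neither on the system size nor on $K$. For exact integer constraints, an arithmetic regularity condition gives the entropy gap up to $O(K)$ and a necessary and sufficient criterion for ensemble equivalence. A second condition gives the proposed enumeration formula up to a factor $e^{o(K)}$. Simple examples show that arithmetic conditions cannot be avoided.

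---

Consider a system of $n$ spins, each with $q$ possible values, whose microstate $\mathbf G=(x_1,\dots,x_n)$ is unknown except for the value $\vec C^*$ of a vector $\vec C(\mathbf G)$ of $K$ observables. Entropy maximization [1] turns this information into a probability in two ways. The *microcanonical* ensemble is uniform on the $\Omega_{\vec C^*}$ microstates with $\vec C(\mathbf G)=\vec C^*$. The *canonical* ensemble is

$$P^*_{\rm can}(\mathbf G)=\frac{e^{-\vec\theta^*\cdot\vec C(\mathbf G)}}{\mathcal Z(\vec\theta^*)},\qquad \langle\vec C\rangle=\vec C^*,\tag{1}$$

and we denote its entropy by $S^*_{\rm can}$. The relative entropy of the first ensemble with respect to the second is [2]

$$\Delta^*=-\ln P^*_{\rm can}(\vec C=\vec C^*)=S^*_{\rm can}-\ln\Omega_{\vec C^*}.\tag{2}$$

Calculating $\Delta^*$ therefore amounts to counting microstates. Ensemble equivalence (EE) in the measure sense is the statement $\Delta^*=o(n)$ [3].

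Let $\Sigma^*$ be the canonical covariance matrix of the constraints, with eigenvalues $\lambda_k^*$. For linearly independent constraints and away from phase transitions, Squartini and Garlaschelli [4] proposed that

$$\Omega_{\vec C^*}=\frac{e^{S^*_{\rm can}}\,T^*}{\sqrt{\det(2\pi\Sigma^*)}},\qquad T^*=\prod_{k=1}^K\left[1+O(1/\lambda_k^*)\right],\tag{3}$$

and that EE holds exactly when $\ln\det(2\pi\Sigma^*)=o(n)$. Their saddle-point argument treats one eigendirection at a time and assumes that no other saddle contributes. It is not a proof, and we will see that eq. (3) can fail even for independent spins.

Most rigorous work with many constraints concerns linear constraints, for which $P^*_{\rm can}$ is a product measure. The leading term of eq. (3) was confirmed for dense graphs with given degrees [5]. Precise asymptotics are known for such graphs, and for other linear systems with large variances and suitable arithmetic structure [6,7]. Capacity methods [8] and related arguments give coarser bounds for contingency tables, totally unimodular systems and arbitrary degree sequences [9–11].

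For interacting systems, local limit theorems go back to Dobrushin and Tirozzi [12] and usually concern a fixed number of observables [13,14]. The closest result with extensive $K$ that we know is due to Bertini, Cirillo and Olivieri [15]. Under strong mixing, they describe the joint law of the particle numbers in large cubes of $\mathbb Z^d$ and prove that it converges to a product of Gaussians.

Two problems are thus left open. Does a determinant formula hold for interacting systems with general constraints, uniformly in their number? And what must be added to the absence of phase transitions in order to count microstates with exact constraints? We address both below. All proofs are in the Supplementary Information (SI).

We place the spins on a graph of maximum degree $D$ and let $N_i$ consist of site $i$ and its neighbours. A *move* at $i$ is a configuration on $N_i$ together with a new value for $x_i$. Our results hold for any positive probability $P$, with $\vec C^*=\langle\vec C\rangle$ and $\Delta^*=-\ln P(\vec C=\vec C^*)$, that has the two properties below. The case $P=P^*_{\rm can}$ gives the enumeration formulae, but $P$ may also contain an energy held at fixed temperature.

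**(H1) Locality.** The changes in $\vec C$ and in $\ln P$ caused by changing one spin depend only on the move. The first, called the *increment* of the move, has Euclidean norm at most $b$. The second has absolute value at most $b$.

**(H2) Clustering.** There are $\delta>0$ and a symmetric nonnegative matrix $W$ with row sums at most $\kappa$ such that the following holds. Obtain $\mu$ from $P$ by fixing any set of spins, multiplying by $e^{\sum_k f_k}$ and normalizing, where $f_k$ depends on $N_k$ and $|f_k|\le\delta$. Then the joint cumulants under $\mu$ satisfy

$$|\langle g_0;g_1;\dots;g_m\rangle_\mu|\le\prod_{j=1}^m W_{k_0k_j},\qquad m=1,2,3,\tag{4}$$

whenever $g_j$ depends on $N_{k_j}$ and $|g_j|\le1$.

Condition (H2) is a quantitative way of saying that $P$ lies in the interior of a phase, in the spirit of complete analyticity [16]. It holds throughout Dobrushin's uniqueness region on $\mathbb Z^d$, and at high temperature on every graph of bounded degree (see SI). The constraints may be nonlinear, real-valued or redundant. Each may involve all the spins, and no symmetry is assumed.

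To separate statistics from arithmetic, we first enforce the constraints with a resolution $s$, as in the Gaussian ensemble [17]:

$$Z_s(\vec z)=\left\langle e^{-|\vec C-\vec z|^2/2s^2}\right\rangle,\qquad \Delta_s=-\ln Z_s(\vec C^*).\tag{5}$$

As $s\downarrow0$, $\Delta_s$ increases to $\Delta^*$.

**Our first main result** is that, under (H1) and (H2), there are constants $s_0$ and $c_0$, depending only on $q,D,b,\delta,\kappa$, such that for all $s\ge s_0$

$$\boxed{\ \left|\Delta_s-\frac12\ln\det\!\left(I+\frac{\Sigma^*}{s^2}\right)\right|\le\frac{c_0}{s^2}\sum_{k=1}^K\frac{\lambda_k^*}{s^2+\lambda_k^*}.\ }\tag{6}$$

The lower bound on $\Delta_s$ contained in eq. (6) also holds for $-\ln Z_s(\vec z)$, for every $\vec z$.

No limit is taken in eq. (6). The resolution can be a constant while the fluctuations of the constraints diverge, and $K$ can be of order $n$ or larger. The order of the error is optimal. Indeed, for $K$ fair bits with $C_k=x_k\in\{0,1\}$ one has $\Delta_s=K/(8s^2)$ and $\lambda_k^*=1/4$, so both sides are of order $K/s^4$.

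Taking $s_0\ge3$ so large that $c_0/s_0^2\le1/4$, we obtain

$$\tfrac14\ln\det(I+\Sigma^*/s^2)\le\Delta_s\le\tfrac34\ln\det(I+\Sigma^*/s^2).\tag{7}$$

Hence, for fixed $s\ge s_0$, $\Delta_s=o(n)$ if and only if $\ln\det(I+\Sigma^*)=o(n)$. Since $\Delta^*\ge\Delta_s$, this condition is always necessary for EE with exact constraints. A hard microcanonical shell of width $3s$ per constraint behaves similarly:

$$-\ln P\big(|\vec C-\vec C^*|\le3s\sqrt K\big)=\tfrac12\ln\det(I+\Sigma^*/s^2)+O(K).\tag{8}$$

The proof of eq. (6) avoids the Fourier integral of ref. [4]. We fix the spins one at a time and readjust the multipliers after each step. To leading order, the cost of readjusting equals the mean decrease of the log-determinant. A spin whose local field has drifted too far is fixed without readjustment, so the calculation never leaves the region where (H2) applies. The argument borrows from Lindeberg's replacement method [18], Gurvits's capacity induction [8], localization by pinning [19] and resolvent potentials [20].

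We now turn to exact constraints, where covariances alone cannot suffice. Take independent bits and the single constraint $C=\sum_i a_ix_i$, with $a_i\in[1/2,1]$ linearly independent over the rationals. Let $C^*$ be its value on a microstate with half of the bits equal to one. This value determines the microstate, so $\Delta^*$ is of order $n$, although $\ln\det\Sigma^*=O(\ln n)$.

Integer constraints do not remove the difficulty. Take $K$ disjoint blocks of $V+1$ bits, each with the constraint $x_0+2\sum_{i=1}^Vx_i$. As $V\to\infty$, choose a common multiplier tending to some $\theta\ne0$ such that the mean is an even integer. The constraint then forces $x_0=0$, and the de Moivre–Laplace theorem gives

$$T^*=\left[\frac{2}{1+e^{-\theta}}+o(1)\right]^K.\tag{9}$$

All eigenvalues diverge, so this contradicts eq. (3).

From now on, let $\vec C$ and $\vec C^*$ be integer-valued and let $\Sigma^*$ be nonsingular. We introduce two arithmetic conditions.

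**(H3) Regularity.** For a constant $\rho$ and all $\vec y\in\mathbb Z^K$,
$$P(\vec C=\vec C^*+\vec y)\le e^{\rho\|\vec y\|_1}P(\vec C=\vec C^*).$$

**(H4) Unit moves.** Each coordinate vector $\vec e_k$ is the increment of at least $V$ moves.

**Our second main result** has two parts. Under (H1)–(H3),

$$\Delta^*=\tfrac12\ln\det(I+\Sigma^*)+O(K),\qquad {\rm EE}\iff\ln\det(I+\Sigma^*)=o(n).\tag{10}$$

If (H4) also holds, along a sequence of systems with fixed constants, $V\to\infty$ and $\ln\det\Sigma^*=o(KV)$, then

$$\boxed{\ \Delta^*=\tfrac12\ln\det(2\pi\Sigma^*)+o(K).\ }\tag{11}$$

For the canonical ensemble, eq. (11) is the enumeration formula (3) with $T^*=e^{o(K)}$. Its growth condition is automatic when $V\gg\ln n$. Condition (H3) is not needed for the lower bound in eq. (11), and it is not needed at all if $\ln\det\Sigma^*=o(V)$. The example in eq. (9) satisfies (H1)–(H3), so the error in eq. (10) is of the right order and (H4) cannot be dropped.

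As an application, divide a box of $\mathbb Z^d$ into cubes of side $L$ and consider a lattice gas. In each cube, fix both the number $\mathcal N$ of particles and the number $\mathcal E$ of occupied nearest-neighbour pairs, each pair being assigned to the cube of one of its ends. The values may vary from cube to cube, provided the multipliers are bounded and (H2) holds.

In the coordinates $(\mathcal N-\mathcal E,\mathcal E)$, which leave $\det\Sigma^*$ unchanged, adding a particle with zero or one occupied neighbour is a unit move. We show in SI that (H3) then holds for large $L$. Thus eq. (11) counts the configurations as $L\to\infty$, uniformly in the number of cubes. For fixed large $L$, EE fails by eq. (10). The same proof applies to any bounded family of local observables per cube with order $L^d$ unit moves.

In summary, the covariance determinant controls the entropy gap of interacting systems for any number of constraints built from local terms. At finite resolution, locality and clustering suffice. For exact constraints, arithmetic conditions are also needed, and (H3) has in general to be checked for each model. Our hypotheses exclude interactions of unbounded degree and diverging local fields, such as those of sparse random graphs. Nor do our estimates replace the finer asymptotics available for special models [6,7,15].

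---

## SUPPLEMENTARY INFORMATION

We drop the arrows and write $x$ for a microstate. The symbols $\lesssim$ and $O(\cdot)$ hide constants depending only on $q,D,b,\delta,\kappa$, and on $\rho$ where (H3) is used. Symmetric matrices are ordered as quadratic forms. By adding the identity to $W$, we may assume $W_{ii}\ge1$.

### Pinnings and cumulants

Fix $z\in\mathbb R^K$ and set $y(x)=C(x)-z$. A *pinning* $\tau$ fixes the values of some spins and leaves the others *free*. Sums over sites run over free sites. For a free site $i$, define

$$\Gamma_i=\sum_\zeta\zeta\zeta^{\mathsf T},\qquad \Gamma=\sum_i\Gamma_i,\qquad A_i=\sum_kW_{ik}\Gamma_k,\qquad |v|_i^2=v^{\mathsf T}A_iv.$$

The first sum has one term for each move at $i$ whose initial configuration is compatible with $\tau$, and $\zeta$ is the increment of that move. We have $\Gamma_i\le A_i$, $\operatorname{tr}A_i\lesssim1$ and $\sum_iA_i\lesssim\Gamma$. Each $\Gamma_i$ can only decrease when more spins are pinned.

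For an additional field $\theta\in\mathbb R^K$, let

$$\Lambda_\tau(\theta)=\ln\sum_{x\supset\tau}P(x)e^{\theta\cdot y(x)},\qquad \Sigma=\nabla^2\Lambda_\tau(\theta),\qquad u_i=\theta^{\mathsf T}\Gamma_i\theta,$$

and let $\mu$ be the probability proportional to the summand. We call $\theta$ *admissible* for $\tau$ if $u_i\le\delta^2$ at every free site. Admissibility is preserved under further pinning.

Any $x\supset\tau$ can be reached from a fixed reference completion of $\tau$ by changing the free spins in order. This gives, for every $v$, a decomposition

$$v\cdot y={\rm const}+\sum_kf_k,\qquad |f_k|\le(v^{\mathsf T}\Gamma_kv)^{1/2},$$

with $f_k$ depending on $N_k$. Taking $v=\theta$ shows that (H2) applies to $\mu$ when $\theta$ is admissible, which we assume from now on. Equation (4) and the Cauchy–Schwarz inequality then give

$$|\langle g;v_1\cdot y;\dots;v_m\cdot y\rangle_\mu|\lesssim\prod_{j=1}^m|v_j|_i,\qquad m=1,2,3,$$

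whenever $g$ depends on $N_i$ and $|g|\le1$. Decomposing $v_0\cdot y$ in the same way, we get

$$|\nabla^{m+1}\Lambda_\tau(v_0,\dots,v_m)|\lesssim\sum_k\prod_{j=0}^m|v_j|_k,\qquad m=1,2,3.\tag{S1}$$

For a free site $i$ and a spin value $a$, let $p_a=\mu(x_i=a)$ and $\omega_a=\ln p_a$. If $\tau a$ denotes the pinning extended by $x_i=a$, then $\Lambda_{\tau a}=\Lambda_\tau+\omega_a$. Single-spin changes alter $\ln\mu$ by at most $b+\delta$, so $p_a\gtrsim1$. The derivatives of $p_a$ in $\theta$ are the cumulants above with $g=\mathbf 1\{x_i=a\}$. Hence

$$|\nabla^m\omega_a(v_1,\dots,v_m)|\lesssim\prod_{j=1}^m|v_j|_i,\qquad m=1,2,3.\tag{S2}$$

Write $\xi_a=\nabla\omega_a$. Differentiating $\sum_ap_a=1$ once and twice gives

$$\sum_ap_a\xi_a=0,\qquad\sum_ap_a\left(\xi_a\xi_a^{\mathsf T}+\nabla^2\omega_a\right)=0.\tag{S3}$$

We also need

$$\Gamma\lesssim\Sigma\lesssim\Gamma.\tag{S4}$$

The upper bound follows from eq. (S1). For the lower bound we use a conditioning argument as in ref. [12]. Split the free sites into $D+1$ sets of pairwise nonadjacent sites. Given the spins outside one such set, the spins inside it are independent and contribute additively to $y$. Every compatible configuration on $N_i$ has probability $\gtrsim1$, so the expected conditional covariance is $\gtrsim\sum\Gamma_i$, summed over that set. This expectation is at most $\Sigma$, and averaging over the sets proves eq. (S4).

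### An estimate for all pinned systems

Define

$$\begin{aligned}
Z_\tau&=\sum_{x\supset\tau}P(x)e^{-|y(x)|^2/2s^2},& J&=\tfrac12\ln\det(I+\Sigma/s^2),\\
F&=\Lambda_\tau+\tfrac{s^2}2|\theta|^2-J,& w&=\theta+s^{-2}\nabla\Lambda_\tau,\\
h&=\operatorname{tr}\left[s^{-2}I-(s^2I+\Gamma)^{-1}\right],& R&=\sum_iu_i^2+Bh.
\end{aligned}$$

Here $B$ is a large constant to be chosen, and no implied constant in the induction depends on it. We claim that for $s\ge s_0$, every pinning $\tau$ and every admissible $\theta$,

$$F^-:=F-\tfrac{s^2}2|w|^2-R\ \le\ \ln Z_\tau\ \le\ F+R=:F^+.\tag{S5}$$

This implies eq. (6). Take the empty pinning and $\theta=0$, so that $F=-J$ and $R=Bh$. By eq. (S4),

$$h=s^{-2}\operatorname{tr}\left[\Gamma(s^2I+\Gamma)^{-1}\right]\lesssim s^{-2}\sum_k\frac{\lambda_k^*}{s^2+\lambda_k^*}.$$

The upper bound in eq. (S5) holds for every $z$, and $w=0$ when $z=C^*$.

We prove eq. (S5) by induction on the number of free sites. If none is free, then $J=R=0$ and $\nabla\Lambda_\tau=y$, so $F^-=\ln Z_\tau\le F^+$.

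Otherwise, it suffices to prove the upper bound at a minimizer of $F^+$ over admissible fields, and the lower bound at a maximizer of $F^-$. The minimizer exists because $F^+\to\infty$ as $|\theta|\to\infty$. The maximizer exists because $F^-$ is constant along $\ker\Gamma$, and the admissible set is compact modulo $\ker\Gamma$. In each case $\theta$ will denote the extremizer. For any free site, Jensen's inequality gives

$$\ln Z_\tau=\ln\sum_aZ_{\tau a}\ge\sum_ap_a\left(\ln Z_{\tau a}-\ln p_a\right).\tag{S6}$$

Suppose first that $u_i\ge\delta^2/4$ at some free site. We pin that site and keep $\theta$ unchanged. By eq. (S2), $\Sigma$ changes by a matrix lying between $\pm O(1)A_i$, so $J$ changes by $O(s^{-2})$. Thus $F$ changes by $\ln p_a+O(s^{-2})$. The vector $w$ changes by $\xi_a/s^2$, where $|\xi_a|\lesssim1$. By eq. (S3), the $p_a$-average of $\frac{s^2}{2}|w|^2$ therefore changes by $O(s^{-2})$.

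On the other hand, $R$ decreases by at least $u_i^2\ge\delta^4/16$, which exceeds these errors for large $s_0$. The induction hypothesis and eq. (S6) give the required bound in either case.

### Effect of pinning one spin and readjusting the field

It remains to treat the case where all $u_i<\delta^2/4$. Define

$$M=(s^2I+\Sigma)^{-1},\qquad \ell_i=\operatorname{tr}(MA_i),\qquad\Pi_{ik}=\operatorname{tr}(MA_iMA_k).$$

The matrix $\Pi$ is symmetric with nonnegative entries. Since $\sum_kA_k\lesssim\Sigma$ and $M\Sigma M\le M$,

$$\ell_i\lesssim s^{-2},\qquad\Pi_{ik}\le\ell_i\ell_k,\qquad\sum_k\Pi_{ik}\lesssim\ell_i.\tag{S7}$$

After pinning $x_i=a$, we replace $\theta$ by $\theta+\eta$, where $\eta=-M\xi_a$. Equation (S2) gives $\xi_a\xi_a^{\mathsf T}\lesssim A_i$, whence

$$|\eta|_k^2\lesssim\Pi_{ik}.\tag{S8}$$

In particular $|\eta|_k\lesssim s^{-2}$. For large $s_0$, the segment from $\theta$ to $\theta+\eta$ is therefore admissible for $\tau$, and eqs. (S1) and (S2) hold along it. We measure errors by

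$$\epsilon_i=\ell_i^2+\sum_k\Pi_{ik}\ell_k.$$

Equations (S7) and (S8), together with $\sqrt{\ell_i\ell_k}\le\ell_i+\ell_k$, give

$$|\eta|_i^2+\sum_k\left(|\eta|_k^3+|\eta|_k^4\right)\lesssim\epsilon_i\lesssim s^{-4},\qquad\sum_i\epsilon_i\lesssim\|\ell\|^2,\tag{S9}$$

where $\|\cdot\|$ is the Euclidean norm over free sites. Below, primed quantities are evaluated at $(\tau a,\theta+\eta)$ and unprimed ones at $(\tau,\theta)$.

First, we expand $\Lambda_\tau$ to second order and $\omega_a$ to first order. Using $(s^2I+\Sigma)\eta=-\xi_a$, we find

$$\Lambda'+\tfrac{s^2}2|\theta+\eta|^2=\Lambda+\tfrac{s^2}2|\theta|^2+\ln p_a+s^2w\cdot\eta-\tfrac12\xi_a^{\mathsf T}M\xi_a+O(\epsilon_i).\tag{S10}$$

Second, we consider $X=\Sigma'-\Sigma$. By eqs. (S1) and (S2),

$$\pm X\lesssim Y:=A_i+\sum_k|\eta|_kA_k,$$
$$\pm\left(X-\nabla^2\omega_a-\partial_\eta\Sigma\right)\lesssim|\eta|_iA_i+\sum_k|\eta|_k^2A_k.$$

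The trace of $M$ times the last matrix is $O(\epsilon_i)$. Next, whenever $\pm X\le Y$ one has $\operatorname{tr}[(MX)^2]\le\operatorname{tr}[(MY)^2]$, because $\operatorname{tr}[M(Y-X)M(Y+X)]\ge0$. Hence

$$\operatorname{tr}[(MX)^2]\lesssim\Pi_{ii}+\sum_{k,l}|\eta|_k|\eta|_l\Pi_{kl}\lesssim\ell_i^2+\sum_k|\eta|_k^2\ell_k\lesssim\epsilon_i.$$

This is small for large $s_0$, so expanding $J'-J=\frac12\ln\det(I+MX)$ gives

$$J'=J+\tfrac12\operatorname{tr}(M\nabla^2\omega_a)+\eta\cdot\nabla J+O(\epsilon_i).$$

Subtracting this from eq. (S10), we arrive at

$$F'=F+\ln p_a+\eta\cdot\nabla F+Q_a+O(\epsilon_i),\tag{S11}$$

where $Q_a=-\frac12\operatorname{tr}[M(\xi_a\xi_a^{\mathsf T}+\nabla^2\omega_a)]$. We have $|Q_a|\lesssim\ell_i$ and, by eq. (S3), $\sum_ap_aQ_a=0$. This is the cancellation described in the main text.

Third, we consider $R$. Before pinning, shifting the field changes each $u_k^2$ by its linear term plus $O(u_k|\eta|_k^2+|\eta|_k^4)$. Pinning then removes the term at $i$ and does not increase the others. By the triangle inequality, the removed term is at least $u_i^2/8-|\eta|_i^4$.

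Let $\tilde M=(s^2I+\Gamma)^{-1}$ and $\nu_i=\operatorname{tr}(\tilde M^2\Gamma_i)$. Since $\Gamma'\le\Gamma-\Gamma_i$ and

$$(s^2I+\Gamma-\Gamma_i)^{-1}\ge\tilde M+\tilde M\Gamma_i\tilde M,$$

we have $h'\le h-\nu_i$. Altogether,

$$R'\le R+\eta\cdot\nabla R-\tfrac18u_i^2-B\nu_i+O\Big(\epsilon_i+\sum_k\Pi_{ik}u_k\Big).\tag{S12}$$

The Cauchy–Schwarz inequality gives $(\operatorname{tr}\tilde M\Gamma_i)^2\le\nu_i\operatorname{tr}\Gamma_i$. Moreover $M\lesssim\tilde M$ by eq. (S4), and $W$ has bounded operator norm. Therefore

$$\|\ell\|^2\lesssim\sum_i(\operatorname{tr}M\Gamma_i)^2\lesssim\sum_i\nu_i.\tag{S13}$$

Fourth, we expand $w$. The choice of $\eta$ cancels the leading terms, leaving $s^2w'=s^2w+\psi$ with

$$|v\cdot\psi|\lesssim|v|_i|\eta|_i+\sum_k|v|_k|\eta|_k^2\qquad\text{for all }v.$$

In particular $|\psi|\lesssim\ell_i$. Consequently,

$$\tfrac{s^2}2\left(|w'|^2-|w|^2\right)=O\Big(\epsilon_i+\ell_i|w|_i+\sum_k\Pi_{ik}|w|_k\Big).\tag{S14}$$

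### Completion of the induction

For the upper bound, $\theta$ is an interior minimizer of $F^+$, so the terms linear in $\eta$ in eqs. (S11) and (S12) cancel. Also $\ln\sum_ap_ae^{Q_a}=O(\ell_i^2)$. The induction hypothesis then gives, for every free $i$,

$$\ln Z_\tau-F^+\le-\tfrac18u_i^2-B\nu_i+O\Big(\epsilon_i+\sum_k\Pi_{ik}u_k\Big).$$

By eqs. (S7), (S9) and (S13), the sum of the right-hand side over $i$ is at most

$$-\tfrac18\|u\|^2-cB\|\ell\|^2+O\left(\|\ell\|^2+\|\ell\|\,\|u\|\right)\tag{S15}$$

for a constant $c>0$. This is nonpositive when $B$ is large, so $\ln Z_\tau\le F^+$.

For the lower bound we use eq. (S6). Both $\eta$ and $Q_a$ have zero average under $p_a$. Equations (S11), (S12) and (S14) thus give, for every free $i$,

$$F^--\ln Z_\tau\le-\tfrac18u_i^2-B\nu_i+O\Big(\epsilon_i+\ell_i|w|_i+\sum_k\Pi_{ik}(u_k+|w|_k)\Big).\tag{S16}$$

Summed over $i$, the terms involving $w$ are $O\big(\|\ell\|(\sum_k|w|_k^2)^{1/2}\big)$. To bound them, we use that $\theta$ is an interior maximizer of $F^-$. The condition $\nabla F^-=0$ reads $\Sigma w=-\nabla J-\nabla R$. Taking the scalar product with $w$ and using eqs. (S1) and (S4), we obtain

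$$\sum_k|w|_k^2\lesssim w^{\mathsf T}\Sigma w\lesssim\sum_k|w|_k\left(\ell_k+u_k^{3/2}\right).$$

Since $u_k\le\delta^2$, it follows that $(\sum_k|w|_k^2)^{1/2}\lesssim\|\ell\|+\|u\|$. The right-hand side of eq. (S16), summed over $i$, is therefore again bounded by an expression of the form (S15). For large $B$ we conclude that $F^-\le\ln Z_\tau$. This proves eq. (S5), and hence eq. (6).

### Hard shells and the criterion for equivalence

From now on $y=C-C^*$ and $Z_s=Z_s(C^*)$. Equation (7) follows from eq. (6) and the inequality $\lambda/(s^2+\lambda)\le\ln(1+\lambda/s^2)$.

Equation (6) also gives $Z_{\sqrt2s}\le e^KZ_s$. Hence, for $t>0$,

$$\left\langle e^{-|y|^2/2s^2}\,\mathbf 1\{|y|>ts\sqrt K\}\right\rangle\le e^{-t^2K/4}Z_{\sqrt2s}\le e^{-(t^2/4-1)K}Z_s.\tag{S17}$$

With $t=3$, the shell in eq. (8) has probability at least $Z_s/2$. Its probability is clearly at most $e^{9K/2}Z_s$, which proves eq. (8).

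For integer constraints, put $f(y)=P(C=C^*+y)$. Under (H3),

$$f(0)\le Z_{s_0}\le f(0)\Big(\sum_{j\in\mathbb Z}e^{\rho|j|-j^2/2s_0^2}\Big)^K.$$

Together with eq. (6), this proves the first statement in eq. (10).

At the empty pinning, $\Gamma$ is a positive definite integer matrix. Therefore $\det(I+\Gamma)\ge2^K\sqrt{\det\Gamma}\ge2^K$, and eq. (S4) gives $K\lesssim\ln\det(I+\Sigma^*)$. Combining this with eq. (7), we see that $\Delta^*$ and $\ln\det(I+\Sigma^*)$ agree up to constant factors. This proves the criterion in eq. (10).

### Local flatness of the distribution of the constraints

Assume (H4) and let $H(y)=-\ln f(y)$. We show by a switching argument, in the style of ref. [21], that $f$ varies slowly. Precisely, fix $\gamma\in(0,1)$ and let $V$ be large. Then, at every $y$ with $f(y)>0$,

$$f(y\pm e_k)\ge e^{-\gamma}f(y)\quad\text{for all but }O\!\left(\frac{H(y)}{\gamma^2V}\right)\text{ values of }k.\tag{S18}$$

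We treat the plus sign. The minus sign follows by using the reversed moves.

Choose $V$ moves with increment $e_k$. Let $g_k^+(x)$ be the sum of $P(x')/P(x)$ over the chosen moves $x\to x'$ applicable to $x$. Let $g_k^-(x)$ count the chosen moves whose reverse is applicable to $x$. Each function is a sum of $V$ bounded local terms, and both have the same mean $m_k\gtrsim V$. One move changes $g_k^-$ by at most a constant $c_1\ge1$.

Divide the probability of each $x'$ equally among the chosen moves leading to it. Writing $\langle\cdot\rangle_y$ for the average conditioned on $C=C^*+y$, we get

$$\frac{f(y+e_k)}{f(y)}\ge\left\langle\frac{g_k^+}{g_k^-+c_1}\right\rangle_y\ge1-\frac{c_1+\langle d_k\rangle_y}{m_k},$$

where $d_k=|g_k^+-m_k|+|g_k^--m_k|$. Hence $\langle d_k\rangle_y\gtrsim\gamma V$ on the set $\mathcal B$ of indices violating eq. (S18).

Consider any signed sum $\Phi$ of the variables $g_k^\pm-m_k$ with $k\in\mathcal B$. It has mean zero and consists of $O(|\mathcal B|V)$ bounded local terms, with boundedly many at each site. By (H2), its variance is $O(|\mathcal B|V)$ under the measure proportional to $Pe^{t\Phi}$, for all $|t|$ below a constant. Thus $\ln\langle e^{t\Phi}\rangle\lesssim t^2|\mathcal B|V$. Summing over the signs and using Jensen's inequality gives, for small $t>0$,

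$$t\sum_{k\in\mathcal B}\langle d_k\rangle_y\le H(y)+|\mathcal B|\ln4+O(t^2|\mathcal B|V).$$

Taking $t$ to be a small multiple of $\gamma$ proves eq. (S18).

We apply this along paths. Starting at $y$, take unit steps towards a target $y'$, each in a coordinate for which the inequality in eq. (S18) holds at the current point. Stop when no such step remains. The endpoint $y''$ lies coordinatewise between $y$ and $y'$, and

$$H(y'')\le H(y)+\gamma\|y-y'\|_1,\qquad\#\{k:y''_k\ne y'_k\}\lesssim\frac{H(y)+\gamma\|y-y'\|_1}{\gamma^2V}.\tag{S19}$$

### Asymptotic enumeration with exact constraints

We now prove eq. (11). Fix $s\ge s_0$ and $\gamma$, and let $o(\cdot)$ refer to $V\to\infty$. By Poisson summation,

$$\Theta:=\sum_{j\in\mathbb Z}e^{-j^2/2s^2}=\sqrt{2\pi s^2}\left[1+O(s^{-2})\right].$$

Condition (H4) and eq. (S4) give $\Sigma^*\gtrsim VI$. Equation (6) then yields

$$\Delta_s+K\ln\Theta=\tfrac12\ln\det(2\pi\Sigma^*)+O(K/s^2)+o(K),\tag{S20}$$

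and this quantity is $o(KV)$ by assumption.

We first bound $\Delta^*=H(0)$ from above. By eq. (S17) with $t=s$, some $y$ with $|y|\le s^2\sqrt K$ satisfies

$$H(y)\le\Delta_s+K\ln\Theta+O(s^{-2}).$$

Run the path from $y$ towards $0$, noting that $\|y\|_1\le s^2K$. By eq. (S19), its endpoint $y''$ has $o(K)$ nonzero coordinates. The Cauchy–Schwarz inequality gives $\|y''\|_1=o(K)$, and (H3) implies

$$\Delta^*\le\Delta_s+K\ln\Theta+\gamma s^2K+O(s^{-2})+o(K).\tag{S21}$$

If $\ln\det\Sigma^*=o(V)$, then also $K=o(V)$, and the second bound in eq. (S19) tends to zero. In that case $y''=0$ and (H3) is not used.

For the lower bound we may assume $H(0)\le\frac12\ln\det(2\pi\Sigma^*)$, since otherwise there is nothing to prove. For each integer $y'$ with $|y'|\le s^2\sqrt K$, run a path from $0$ towards $y'$. Its endpoint satisfies $f(y'')\ge e^{-\gamma s^2K}f(0)$ and differs from $y'$ in at most $m=o(K)$ coordinates. Moreover $|y'|^2\ge|y''|^2+|y'-y''|^2$. The total Gaussian weight of the targets leading to a given $y''$ is therefore at most

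$$e^{-|y''|^2/2s^2}\sum_{j\le m}\binom Kj\Theta^j=e^{-|y''|^2/2s^2+o(K)}.$$

By Markov's inequality, all the targets together have Gaussian weight $\Theta^K[1-O(s^{-2})]$. Summing over endpoints in $Z_s=\sum_yf(y)e^{-|y|^2/2s^2}$ gives

$$\Delta^*\ge\Delta_s+K\ln\Theta-\gamma s^2K-O(s^{-2})-o(K).\tag{S22}$$

We insert eq. (S20) into eqs. (S21) and (S22) and divide by $K$. Letting $V\to\infty$, then $\gamma\to0$, and then $s\to\infty$ proves eq. (11).

### Sufficient conditions for clustering

Suppose that all the measures in (H2) satisfy $|{\rm Cov}(g,g')|\le c\,e^{-\sigma t}$. Here $g$ and $g'$ are bounded by one, each depends on at most three neighbourhoods, and the two groups of centres are at distance at least $t$.

A set of at most four centres with diameter $t$ splits into two groups at distance at least $t/3$. The joint cumulant is a polynomial in mixed moments that vanishes when these moments factorize across the split. It is therefore bounded by a constant times $e^{-\sigma t/3}$, and eq. (4) holds with

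$$W_{ik}=c'e^{-\sigma\,{\rm dist}(i,k)/9}.$$

The row sums are bounded for every $\sigma>0$ on graphs of uniformly polynomial growth, and for $\sigma>9\ln D$ on arbitrary graphs.

Now let $\mathsf C$ be Dobrushin's interdependence matrix of a measure, with row sums at most $\alpha<1$. The standard covariance estimate [22] states that

$$|{\rm Cov}(g,g')|\le\tfrac14\sum_{i,k}{\rm osc}_i(g)\,\big[(I-\mathsf C)^{-1}\big]_{ik}\,{\rm osc}_k(g'),$$

where ${\rm osc}_i$ is the maximal change under a change of $x_i$. Pinning does not increase the row sums. The perturbations in (H2) increase them by $O(\delta)$ and couple only sites within distance two. We can thus take $\sigma=-\frac12\ln(\alpha+O(\delta))$. This proves (H2) for all $\alpha<1$ on $\mathbb Z^d$, and for small $\alpha$ on any graph of bounded degree.

### Regularity for constraints on cubes

Consider a finite-range system on a box of $\mathbb Z^d$, divided into cubes of side $L$ and satisfying (H1) and (H2). Suppose each cube $\beta$ carries a vector $C_\beta$ of $r$ integer constraints, with integer mean, depending only on spins within a bounded distance of that cube. Suppose also that (H4) holds with $V\gtrsim L^d$. Constants may now depend on these data, but not on $L$ or on the number of cubes. We verify (H3) for large $L$.

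Pin all spins in sufficiently wide corridors, of bounded width, along the faces of the cubes, and call this pinning $\tau$. The interiors become independent, and $C_\beta$ depends only on the interior of $\beta$. Each interior is itself a system satisfying (H1), (H2) and (H4), with covariance matrix of order $L^dI$.

Only $O(L^{d-1})$ pinned spins affect the law of $C_\beta$. By eq. (S2), changing one of them changes its conditional mean by $O(1)$. The conditional mean is therefore within $O(L^{d-1})$ of $C_\beta^*$, which is its average over $\tau$. By eq. (S4), the Hessian of $\Lambda_\tau$ for this cube is of order $L^dI$ on a ball of fixed radius. Hence a field $\theta=O(1/L)$ makes the mean exactly $C_\beta^*$, and the tilted system satisfies (H2) with $\delta/2$ in place of $\delta$.

For this system $K=r$ and $\ln\det\Sigma=O(\ln L)=o(V)$, so eq. (11) applies without (H3). It gives probability $\gtrsim L^{-rd/2}$ to the value $C_\beta^*$. The bound on $Z_{s_0}(z)$ stated after eq. (6) gives probability $\lesssim L^{-rd/2}$ to every value. Removing the field, we obtain

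$$P(C_\beta=C_\beta^*+y_\beta\mid\tau)\le e^{\rho\|y_\beta\|_1}P(C_\beta=C_\beta^*\mid\tau)$$

for a constant $\rho$. The multiplicative constant is absorbed because $\|y_\beta\|_1\ge1$ when $y_\beta\neq0$, and the case $y_\beta=0$ is trivial.

Multiplying over the cubes and averaging over $\tau$ proves (H3). Finally, $\ln\det\Sigma^*=O(K\ln L)=o(KV)$, so eq. (11) holds for the whole system as $L\to\infty$, uniformly in the number of cubes.
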